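# Two sawtooth shears: a short proof that cw-expansive surface homeomorphisms are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artigue proved that continuum-wise expansive homeomorphisms are $C^0$ dense among the homeomorphisms of any closed surface. We give a short elementary proof. Every piecewise linear homeomorphism becomes continuum-wise expansive after composition with two explicit, arbitrarily small shears. The verification is one inequality between lengths of intervals.

## 1. Introduction

Let $M$ be a compact surface without boundary, orientable or not, with a compatible metric $d$. Give $\operatorname{Homeo}(M)$ the $C^0$ topology. A *continuum* is a nonempty compact connected set. Following Kato [8], a homeomorphism $g$ is *cw-expansive* if there is $\delta>0$ such that every continuum $C$ with $\operatorname{diam} g^n(C)\le\delta$ for all $n\in\mathbb Z$ is a single point.

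**Theorem 1** (Artigue [2, Theorem 4.7]). *The cw-expansive homeomorphisms are dense in $\operatorname{Homeo}(M)$.*

### Previous work

The only earlier proof I know is Artigue's. It has four stages:

1. Approximate the given homeomorphism by a diffeomorphism.
2. Use Shub's density theorem [11] to obtain Axiom A, transversality and no cycles.
3. Replace the sinks and sources by quotients of derived-from-Anosov attractors and repellers.
4. Remove the continua common to stable and unstable sets, using a Baire-category transversality theory for upper semicontinuous decompositions developed for this purpose.

Later work adapts the last stage to obtain a locally $C^1$-residual set of cw-expansive diffeomorphisms in genus two [3]. It does not reprove Theorem 1.

### What is new

We replace stages 2–4 by an explicit formula. In Section 2 we attach to a triangulation of $M$ two sequences of piecewise linear (PL) homeomorphisms, $H_L$ and $V_K$, both converging uniformly to the identity. In Section 3 we prove the following.

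**Theorem 2.** *Let $f$ be a PL homeomorphism of $M$. For every sufficiently large integer $K$ there is $L_0$ such that*
$$g=f\circ V_K\circ H_L$$
*is cw-expansive for every integer $L>L_0$.*

The proof of Theorem 2 is self-contained. It uses no hyperbolic theory, invariant manifolds or Baire category. To deduce Theorem 1 we need only the PL form of stage 1.

**Classical fact** (see [9, Chapters 6 and 8]). *Every closed surface has a finite triangulation, and every homeomorphism of a triangulated closed surface is a uniform limit of PL homeomorphisms.*

*Proof of Theorem 1.* Approximate the given homeomorphism by a PL homeomorphism $f$. Take $K$ large and then $L$ large. Then $f\circ V_K\circ H_L$ is as close to $f$ as we wish, and it is cw-expansive by Theorem 2. ∎

This proves slightly more than Theorem 1: the cw-expansive approximations can be taken to be PL.

### The idea and its sources

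We show that the heights $y_n$ of the points of any $g$-orbit satisfy a recurrence
$$\phi(y_n)=R(y_{n-1},y_n,y_{n+1}).$$
Here $\phi$ is a sawtooth of slope $\pm L$, and $R$ belongs to a finite list of affine functions that does not depend on $L$. The left side stretches every short interval by a factor of at least $L/2$, while the right side stretches by a bounded factor.

Playing a steep term against the rest of such a recurrence is the idea of the anti-integrable limit of Aubry and Abramovici [4]. Shearing along two transverse families of annuli is familiar from Thurston's construction [12] and from linked twist maps. Sawtooth shears of the torus are a well-studied source of hyperbolicity and mixing [6, 10, 13]. No result of these papers is used.

## 2. The two shears

### Squares

Triangulate $M$ and take the barycentric subdivision. Each small triangle has one vertex of each of three types: an original vertex, an edge midpoint and a face centre. Send these to $(0,0)$, $(1,0)$ and $(0,1)$ respectively, and extend affinely. Then apply
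$$(a,b)\mapsto\big(a+\min(a,b),\ b+\min(a,b)\big),$$
which is a PL homeomorphism from the standard triangle onto the unit square.

The result is a continuous, finite-to-one map
$$c=(x,y)\colon M\to[0,1]^2$$
that takes each small triangle PL-homeomorphically onto $[0,1]^2$. We therefore call the small triangles *squares*. Each of the four sides $x=0$, $x=1$, $y=0$, $y=1$ of a square is an edge or half an edge of the subdivision. So it is shared with exactly one other square.

### Rows

Every square has one neighbour across its side $x=1$ and one across its side $x=0$. Crossing these sides alternately partitions the squares into cycles $Q_0,\dots,Q_{2m-1}$ of even length. Here $Q_j$ and $Q_{j+1}$ share the side $x=1$ for even $j$, and the side $x=0$ for odd $j$.

For each cycle take an annulus $(\mathbb R/2m\mathbb Z)\times[0,1]$. For $j\le s\le j+1$, let $p(s,t)$ be the point of $Q_j$ with
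$$x=\operatorname{dist}(s,2\mathbb Z),\qquad y=t.$$
This defines a continuous surjection $p$ from a finite disjoint union of annuli onto $M$. By compactness it is a quotient map.

A point with $0<y<1$ lies in the interior of a square or in the interior of a vertical side, so it has exactly one preimage. Thus $p$ identifies only boundary points of the annuli.

### Shears

For an integer $L\ge1$ define the sawtooth
$$\phi_L(t)=L\operatorname{dist}(t,L^{-2}\mathbb Z),\qquad 0\le t\le1.$$
It vanishes at $0$ and $1$, takes values in $[0,1/(2L)]$, and has slopes $\pm L$. Its corners are $1/(2L^2)$ apart.

The PL homeomorphism $(s,t)\mapsto(s+\phi_L(t),t)$ fixes the boundaries of the annuli pointwise. Hence it and its inverse descend to $M$, and
$$H_L\big(p(s,t)\big)=p\big(s+\phi_L(t),\,t\big)$$
defines a PL homeomorphism of $M$. Since $p$ is uniformly continuous, $H_L\to\mathrm{id}$ uniformly as $L\to\infty$.

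For every $z\in M$,
$$y(H_Lz)=y(z),\qquad x(H_Lz)=\pm x(z)\pm\phi_L(y(z))+k,\tag{1}$$
where the two signs and $k\in\{0,2\}$ depend on $z$. Indeed, if $z=p(s,t)$ then $s\equiv\pm x(z)\pmod 2$. So $x(H_Lz)=\operatorname{dist}(r,2\mathbb Z)$ with $r=\pm x(z)+\phi_L(y(z))\in[-1,2]$, and this distance is $-r$, $r$ or $2-r$.

Define $V_K$ in the same way, with $x$ and $y$ exchanged and $\phi_K$ in place of $\phi_L$.

## 3. Proof of Theorem 2

### Step 1. Choice of $K$: two consecutive heights determine $x$ up to finitely many choices

Since $f$ is a PL homeomorphism, $M$ is a finite union of closed triangles on each of which both $c$ and $c\circ f$ are affine and injective. So there are finitely many affine bijections of $\mathbb R^2$, which we call the *branches* of $f$, such that for each $z\in M$ one of them sends $c(z)$ to $c(fz)$.

By (1) with $x$ and $y$ exchanged, $V_K$ has a finite set of branches with linear parts
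$$\begin{pmatrix}1&0\\ \pm K&\pm1\end{pmatrix}.$$
Composing gives a finite set of branches for $F=f\circ V_K$.

Let $(a,b)\ne(0,0)$ be the bottom row of the linear part of a branch of $f$. The corresponding branches of $F$ have lower left entry $a\pm Kb$. There are finitely many pairs $(a,b)$, so all these entries are nonzero for every sufficiently large $K$. Fix such a $K$.

Every branch $(x,y)\mapsto(x',y')$ of $F$ now has $y'=\lambda x+\mu y+\nu$ with $\lambda\ne0$. We can solve for $x$, and hence for $x'$, as affine functions of $(y,y')$. Thus there is a finite set $\mathcal A$ of affine functions $\mathbb R^2\to\mathbb R$ such that
$$x(w),\ x(Fw)\ \in\ \big\{\alpha\big(y(w),y(Fw)\big):\alpha\in\mathcal A\big\}\qquad\text{for all }w\in M.\tag{2}$$

### Step 2. A recurrence for the heights

Let $L\geq1$ be any integer and put $g=F\circ H_L$. For $z\in M$ write $z_n=g^n(z)$ and $y_n=y(z_n)$. The point $H_Lz_n$ has height $y_n$, and $F$ sends it to $z_{n+1}$. Applying (2) to $w=H_Lz_n$ and to $w=H_Lz_{n-1}$ gives
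$$x(H_Lz_n)=\alpha(y_n,y_{n+1}),\qquad x(z_n)=\beta(y_{n-1},y_n)\tag{3}$$
for some $\alpha,\beta\in\mathcal A$.

Let $\mathcal R$ be the finite set of all affine functions
$$(u,v,w)\mapsto\pm\alpha(v,w)\pm\beta(u,v)\pm k,\qquad \alpha,\beta\in\mathcal A,\quad k\in\{0,2\}.$$
Substituting (3) into (1), we find that for every $z$ and $n$,
$$\phi_L(y_n)=R(y_{n-1},y_n,y_{n+1})\quad\text{for some }R\in\mathcal R.\tag{4}$$

Let $\|R\|$ be the sum of the absolute values of the three linear coefficients of $R$, and put $B=\sum_{R\in\mathcal R}\|R\|$. **Neither $\mathcal R$ nor $B$ depends on $L$.**

### Step 3. If $L>2B$, then $g$ is cw-expansive

By uniform continuity, choose $\delta>0$ such that $d(z,z')\le\delta$ implies $|y(z)-y(z')|\le1/(2L^2)$. Let $C$ be a continuum with $\operatorname{diam}g^n(C)\le\delta$ for all $n\in\mathbb Z$. Each set $I_n=y(g^n(C))$ is a closed interval, possibly a point. Writing $|\cdot|$ for length, we have
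$$D:=\sup_{n\in\mathbb Z}|I_n|\le\frac1{2L^2}.$$

The interior of $I_n$ contains at most one corner of $\phi_L$. So $\phi_L$ is affine with slope $\pm L$ on a subinterval of length at least $|I_n|/2$, and
$$|\phi_L(I_n)|\ge \tfrac L2\,|I_n|.$$

On the other hand, by (4) the interval $\phi_L(I_n)$ is covered by the intervals $R(I_{n-1}\times I_n\times I_{n+1})$, $R\in\mathcal R$. These have lengths at most $\|R\|D$, so
$$|\phi_L(I_n)|\le BD.$$

Combining the two bounds and taking the supremum over $n$ gives $\frac L2D\le BD$. Since $L>2B$, we get $D=0$.

In particular, $y_{-1}$ and $y_0$ are the same for all $z\in C$. By the second equation of (3), $x$ takes only finitely many values on $C$. So $c(C)$ is finite, and since $c$ is finite-to-one, $C$ is finite. Being connected, $C$ is a point. This proves Theorem 2 with $L_0=2B$. ∎

## Appendix. The generic statement

The proof of Theorem 1 is complete. Artigue deduces from it that generic homeomorphisms are *almost cw-expansive*, in the strong form below. The deduction is not new, and we recall it only for completeness. Take $d$ to be Riemannian, which loses no generality because $M$ is compact.

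**Corollary** ([2, Corollaries 4.8 and 4.9]). *For a generic $f\in\operatorname{Homeo}(M)$ and every $\varepsilon>0$, there are a cw-expansive $g\in\operatorname{Homeo}(M)$ that is $\varepsilon$-close to $f$ and a continuous surjection $\pi\colon M\to M$ with $\pi f=g\pi$. The fibres of $\pi$ are nonseparating continua of diameter less than $\varepsilon$.*

Call a continuum *$\xi$-stable* if all its $f$-iterates have diameter at most $\xi$. Let $E_\xi$ be the set of $f$ for which every $\xi$-stable continuum is $\xi/2$-stable. We use the following published results.

- **(a)** $E_\xi$ is open [1, Theorem A].
- **(b)** For $f\in E_\xi$, the maximal $\xi$-stable continua form an upper semicontinuous decomposition of $M$. The quotient $N$ is compact and metrizable, and $f$ induces a cw-expansive homeomorphism $\bar f$ of $N$ [1, Lemmas 2.10 and 2.11, Theorem 2.12].
- **(c)** If $\xi$ is small enough, depending on $f$, each of these continua lies in an open disc and does not separate it [1, Proposition 3.2 and its proof].
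- **(d)** For an upper semicontinuous decomposition of $M$ into continua as in (c), the quotient map is a uniform limit of homeomorphisms. This is Moore's theorem; see [5, §25], and [7] for a survey.

*Proof.* By (a), the set $\bigcup_{0<\xi<1/j}E_\xi$ is open for each $j\geq1$. It contains every cw-expansive homeomorphism, so it is dense by Theorem 1. Let $f$ lie in all these sets. Choose $\xi<\varepsilon/2$ with $f\in E_\xi$, so small that (c) holds and that $d(z,w)<\xi$ implies $d(fz,fw)<\varepsilon/2$.

The fibres of the quotient map $q\colon M\to N$ have diameter at most $\xi/2$. By compactness there is $\eta>0$ such that $d_N(qz,qw)<\eta$ implies $d(z,w)<\xi$. By (d), choose a homeomorphism $h\colon M\to N$ that is $\eta$-close to $q$, and put
$$\pi=h^{-1}q,\qquad g=h^{-1}\bar fh.$$
Then $g$ is cw-expansive, $g\pi=\pi f$, and $\pi$ has the same fibres as $q$.

For every $z$ we have $d_N(q\pi z,qz)=d_N(q\pi z,h\pi z)<\eta$, so $d(\pi z,z)<\xi$. Therefore
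$$d(g\pi z,f\pi z)\le d(\pi fz,fz)+d(fz,f\pi z)<\varepsilon.$$
Since $\pi$ is onto, $g$ is $\varepsilon$-close to $f$. ∎

## References

1. M. Achigar, A. Artigue, J. Vieitez, *New cw-expansive homeomorphisms of surfaces*, Ann. Fac. Sci. Toulouse Math. 29 (2020), 221–246; arXiv:1706.08011.
2. A. Artigue, *Generic surface homeomorphisms are almost continuum-wise expansive*, arXiv:2504.00168 (2025).
3. A. Artigue, B. Carvalho, J. Cueto, *$C^1$-generic continuum-wise expansive surface diffeomorphisms*, arXiv:2603.12909 (2026).
4. S. Aubry, G. Abramovici, *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D 43 (1990), 199–219.
5. R. J. Daverman, *Decompositions of Manifolds*, Academic Press, 1986.
6. T. M. Elgindi, K. Liss, J. C. Mattingly, *Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\mathbb T^2$*, arXiv:2304.05374.
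7. R. D. Edwards, *The topology of manifolds and cell-like maps*, Proceedings of the International Congress of Mathematicians, Helsinki, 1978.
8. H. Kato, *Continuum-wise expansive homeomorphisms*, Canad. J. Math. 45 (1993), 576–598.
9. E. E. Moise, *Geometric Topology in Dimensions 2 and 3*, Graduate Texts in Mathematics 47, Springer, 1977.
10. J. Myers Hill, R. Sturman, M. C. T. Wilson, *Exponential mixing by orthogonal non-monotonic shears*, arXiv:2112.05463.
11. M. Shub, *Structurally stable diffeomorphisms are dense*, Bull. Amer. Math. Soc. 78 (1972), 817–818.
12. W. P. Thurston, *On the geometry and dynamics of diffeomorphisms of surfaces*, Bull. Amer. Math. Soc. 19 (1988), 417–431.
13. M. Wojtkowski, *A model problem with the coexistence of stochastic and integrable behaviour*, Comm. Math. Phys. 80 (1981), 453–464.
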